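# A short proof of the Adams–Afgoustidis theorem on lowest K-types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Afgoustidis showed that the lowest $K$-types of an irreducible representation of a real reductive group form a fibre of a restriction map between characters of component groups. We give a short proof in full generality. We record characters of component groups on a lattice, where Cayley transforms and cross actions both become pullback by a simple reflection. The theorem then follows from one induction on length.

## 1. The theorem and what is new

Let $G$ be a connected complex reductive group with an inner class of real forms, and let $\check G^{\rm alg}$ be the projective limit of the finite covers of its dual group. For a Langlands parameter $\phi:W_{\mathbb R}\to{}^LG$, let $S_\phi$ be the component group of the preimage in $\check G^{\rm alg}$ of the centralizer of $\phi$. This profinite abelian group is denoted $\widetilde{\mathbb S}_\phi$ in [AA]. Its characters are taken to be continuous.

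The correspondence of Adams, Barbasch and Vogan [ABV] attaches to each character $\chi$ of $S_\phi$ a standard module $I(\phi,\chi)$ of a strong real form, with irreducible quotient $\pi(\phi,\chi)$.

Define $\phi_c$ by $\phi_c(z)=\phi(z/|z|)$ and $\phi_c(j)=\phi(j)$. Inclusion of centralizers gives a map $\iota:S_\phi\to S_{\phi_c}$. Each $\pi(\phi_c,\eta)$ is tempered with real infinitesimal character, so by a theorem of Vogan it has a unique lowest $K$-type $\mu(\phi_c,\eta)$.

**Theorem** (Adams–Afgoustidis [AA]). *For every pair $(\phi,\chi)$,*
$$\operatorname{LKT}(\pi(\phi,\chi))=\{\mu(\phi_c,\eta):\eta\in\widehat{S_{\phi_c}},\ \eta\circ\iota=\chi\}.$$
*Moreover $\iota$ is injective, and*
$$I(\phi,\chi)|_K\cong\bigoplus_{\eta\circ\iota=\chi}\pi(\phi_c,\eta)|_K .$$

**Previous work.** The last formula is implicit in the proof in [AA], which is the only proof of the theorem that I know in the literature. That proof moves the continuous parameter to zero one restricted root at a time. After each move it restores a standard form of the parameter, working in the integral root system.

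To follow the component groups through this process, [AA] develops Cayley transforms for component groups of covers of tori (§4.6). It then proves a compatibility diagram by a homotopy in the covering group (§8.2). Separate arguments locate the $L$-packet (§6.3) and prove injectivity (§7).

Another possible route goes through the $R$-group and its dual description by Langlands and Shelstad [Sh]. It would also need the comparison of that parametrization with [ABV], due to Arancibia Robert and Mezo [AM].

**What is new.** The proof below uses none of these results. It rests on two changes.

1. We prove a decomposition formula for parameters that need not be in standard form (Proposition 3). The continuous parameter can then be set to zero at once.
2. We pull characters of component groups back to a lattice by $\beta\mapsto\exp(\pi i\beta)$. The compatibility diagram reduces to the fact that conjugation commutes with the exponential map. Covers need no separate treatment.

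The location of the $L$-packet and the injectivity of $\iota$ come out as consequences.

The representation theory we quote is the definition of the correspondence, Vogan's theorem on lowest $K$-types, and the Hecht–Schmid identity. All three are stated in §2.4, and all three are also used in [AA]. The idea of descending by simple reflections and Cayley transforms comes from Vogan's algorithm [V81, V07], as it does in [AA]. The coordinates are those of [AdC, AV], and the lattice pairing is a form of Tate–Nakayama duality.

## 2. The correspondence in coordinates

### 2.1. Strong involutions

Fix a pinning $(B,H,\{X_\alpha\})$ of $G$ and a pinning of $\check G$. The inner class is given by $G\rtimes\langle\delta\rangle$, and ${}^LG=\check G\rtimes\langle\check\delta\rangle$, where $\delta$ and $\check\delta$ have order two and preserve the pinnings. Put
$$X^*=X^*(H)=X_*(\check H)\subset\mathfrak h^*=\check{\mathfrak h}.$$
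Let $W$ be the Weyl group and $\mathfrak n$ the nilradical of $\operatorname{Lie}B$. Let $\rho,\check\rho$ be the half-sums of the positive roots and coroots.

For $\alpha$ simple, normalize $[X_\alpha,X_{-\alpha}]=\check\alpha$ and put $\dot s_\alpha=\exp\frac\pi2(X_\alpha-X_{-\alpha})$. Multiplying along a reduced expression defines the Tits representative $\dot w$ of $w\in W$. We have $\dot s_\alpha^2=\check\alpha(-1)$, and $\operatorname{Ad}(\dot w)X_\alpha=X_{w\alpha}$ whenever $\alpha$ and $w\alpha$ are simple [Sp, §9.3].

A *strong involution* is an element $\xi\in G\delta$ whose square is central and, as in [ABV], of finite order. It defines $\theta=\operatorname{Ad}\xi$, $K=G^\theta$ and $\mathfrak p=\mathfrak g^{-\theta}$. A representation of a strong real form is a $G$-conjugacy class of pairs consisting of a $\xi$ and a $(\mathfrak g,K)$-module. Since $K$ is the centralizer of $\xi$, conjugation identifies modules and $K$-types for conjugate strong involutions without ambiguity.

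Throughout, $\tau=w\delta$ with $w\in W$ denotes an involution of $H$. Its length $\ell(\tau)=\ell(w)$ is the number of positive roots it makes negative. A root $\alpha$ is *imaginary* if $\tau\alpha=\alpha$, *real* if $\tau\alpha=-\alpha$, and *complex* otherwise. The basepoints are
$$\xi_\tau=\exp(\pi i\check\rho)\,\dot w\delta,\qquad y_\tau=\exp(\pi i\rho)\,\dot v\check\delta\in{}^LG,$$
where $v\in W$ is chosen so that $y_\tau$ acts on $\mathfrak h^*$ by $-\tau$. Their squares are $\exp(2\pi i\check\rho)$ and $\exp(2\pi i\rho)$ [AV, §3].

Let $\mathcal X_\tau$ be the set of $H$-conjugacy classes of strong involutions $h\xi_\tau$ with $h\in H$. Such a class $x$ amounts to $h$ modulo the torus $\{t\,\tau(t)^{-1}:t\in H\}$. The characters of $H$ trivial on that torus form the lattice
$$Y_\tau=\{\beta\in X^*:\tau\beta=\beta\}.$$
So $x$ is determined by the character
$$\epsilon_x:Y_\tau\to\mathbb C^\times,\qquad \epsilon_x(\beta)=\beta(h).$$

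### 2.2. Parameters

A *dominant pair* is a pair $(\tau,\kappa)$, with $\kappa\in\rho+X^*$, such that $\lambda=\frac12(1+\tau)\kappa$ is weakly dominant. Together with any $\nu\in(\mathfrak h^*)^{-\tau}$, it defines a parameter $\phi=\phi(\tau,\kappa,\nu)$:
$$\phi(re^{it})=\exp(2it\lambda+2\nu\log r),\qquad \phi(j)=\exp(\pi i(\lambda-\kappa))\,y_\tau. \tag{1}$$
Clearly $\phi_c=\phi(\tau,\kappa,0)$.

We call $\phi$ *standard* if $\check H$ is maximally split in the centralizer of $\phi(\mathbb C^\times)$ for the involution $\operatorname{Ad}\phi(j)$. By [Kn, Proposition 6.70], this means that $\phi(j)$ acts trivially on the root space $\check{\mathfrak g}_{\check\alpha}$ for every $\tau$-real root $\alpha$ orthogonal to $\nu$.

Every parameter is conjugate to a standard one. Indeed, conjugate a maximally split torus to $\check H$ in such a way that $\lambda$ is dominant. Then $\phi(j)=\exp(\pi i\zeta)y_\tau$, and conjugation by $\check H$ arranges $\tau\zeta=-\zeta$. The relation $\phi(j)^2=\phi(-1)$ says that $\kappa=\lambda-\zeta$ lies in $\rho+X^*$.

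Let $\phi$ be any parameter (1), standard or not. For $\beta\in Y_\tau$, the element $\exp(\pi i\beta)\in\check H$ has square $1$ and is inverted by $\phi(j)$, so it centralizes $\phi$. Taking the exponential in $\check G^{\rm alg}$ gives a homomorphism
$$e_\phi:Y_\tau\to S_\phi,\qquad e_\phi(\beta)=[\exp(\pi i\beta)].$$
For each character $\chi$ of $S_\phi$, define $x(\phi,\chi)\in\mathcal X_\tau$ by
$$\epsilon_{x(\phi,\chi)}=\chi\circ e_\phi. \tag{2}$$

To see that this class exists, choose $h\in H$ of finite order with $\beta(h)=\chi(e_\phi(\beta))$ on $Y_\tau$. For a root $\gamma$ we have $\exp(2\pi i\gamma)=1$ in $\check G^{\rm alg}$, because $SL_2(\mathbb C)$ is simply connected. Hence $e_\phi(\gamma+\tau\gamma)$ is the class of $\exp(\pi i(\tau\gamma-\gamma))$. This class is trivial because $\phi$ fixes the vector $\tau\gamma-\gamma$. Thus $h\tau(h)$ is central, and $h\xi_\tau$ is a strong involution.

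### 2.3. Standard modules

Fix $\theta$. A *limit datum* $(H,\Psi,\Gamma)$ consists of a $\theta$-stable Cartan subgroup, a positive system of imaginary roots, and a character $\Gamma$ of $H^\theta$, such that $d\Gamma-\rho_n+\rho_c$ is weakly $\Psi$-dominant. Here $\rho_n$ and $\rho_c$ are the half-sums of the noncompact and compact roots in $\Psi$.

Let $MA$ be the associated cuspidal Levi subgroup. Let $\sigma$ be the discrete series or limit of discrete series of $M$ with chamber $\Psi$, Harish-Chandra parameter $d\Gamma-\rho_n+\rho_c$, and central character given by $\Gamma$. Put
$$I(H,\Psi,\Gamma,\nu)=\operatorname{Ind}_{MAN}^{G(\mathbb R)}(\sigma\otimes e^\nu),$$
with $N$ chosen so that $\operatorname{Re}\nu$ is weakly dominant. This module is zero exactly when some simple root of $\Psi$ is compact and orthogonal to the Harish-Chandra parameter. Its restriction to $K$ is independent of $\nu$, and it is unitary when $\nu=0$.

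For a dominant pair $(\tau,\kappa)$ and $x=[\xi]\in\mathcal X_\tau$, let $\Psi$ be the set of positive imaginary roots, and put
$$\Gamma(t)=(\kappa-\rho)(t)\,\det(\operatorname{Ad}t\mid\mathfrak n\cap\mathfrak p),\qquad I(x,\kappa,\nu)=I(H,\Psi,\Gamma,\nu). \tag{3}$$
The Harish-Chandra parameter is then $\lambda$.

*Conventions.* Formulas (1)–(3) spell out the definitions in [AA, §§3–5]. There one restricts $\chi$ to the torus, extends it to a weight $m\in X_*(H)\otimes\mathbb Q$, and takes $x=[\exp(\pi im)\xi_\tau]$. This agrees with (2), since both sides of (2) then take the value $e^{\pi i\langle\beta,m\rangle}$ at $\beta$.

Formula (3) is the usual passage from the genuine character $(\kappa,\lambda+\nu)$ of the $\rho$-cover to inducing data. If the real $\rho$-shift is taken with the opposite sign, as printed in [AA, §5.1], then $\Gamma$ is multiplied by the product of the positive real roots. On $H^\theta$ this product equals $\det(\operatorname{Ad}\mid\mathfrak p)$. So all modules are tensored by the same character of $K/K^0$, and the theorem is unaffected.

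### 2.4. The three quoted results

The first is the construction of the correspondence, without which the theorem cannot be stated. It concerns one conjugacy class of parameters at a time.

**(L)** [ABV, Chapters 11–13, especially Lemma 12.10 and Proposition 13.12]. *Let $\phi=\phi(\tau,\kappa,\nu)$ be standard. Then $\chi\mapsto x(\phi,\chi)$ is a bijection from $\widehat{S_\phi}$ onto $\{x\in\mathcal X_\tau:I(x,\kappa,\nu)\ne0\}$. The module $I(\phi,\chi):=I(x(\phi,\chi),\kappa,\nu)$ has irreducible cosocle $\pi(\phi,\chi)$, which depends only on the conjugacy class of $(\phi,\chi)$.*

**(V)** (Vogan [V79], [V81, Chapter 6], [V07]). *The set of lowest $K$-types of a nonzero $I(H,\Psi,\Gamma,\nu)$ is the union of the sets of lowest $K$-types of its irreducible quotients. An irreducible tempered module with real infinitesimal character has exactly one lowest $K$-type.*

The first assertion of (V) is usually stated for $\sigma$ in the discrete series, together with multiplicity one for the lowest $K$-types. It passes to nonzero direct summands, and so covers limits of discrete series.

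**(HS)** (The Hecht–Schmid identity; see [Sch], [KZ, §4], [V81, §§8.3–8.4]). *Let $(H,\Psi,\Gamma)$ be a limit datum, and let $\alpha$ be a noncompact simple root of $\Psi$ orthogonal to the Harish-Chandra parameter. Put $g=\exp\frac\pi4(X_\alpha-X_{-\alpha})$. Let $(H^\alpha,\Psi^\alpha,\Gamma^\alpha)$ be a limit datum with*
$$H^\alpha=gHg^{-1},\qquad \Psi^\alpha=g(\Psi\cap\alpha^\perp),\qquad \Gamma^\alpha=\Gamma\ \text{ on }H^\theta\cap\ker\alpha .$$
*Then*
$$I(H^\alpha,\Psi^\alpha,\Gamma^\alpha,0)\cong I(H,\Psi,\Gamma,0)\oplus I(H,s_\alpha\Psi,\Gamma\alpha^{-1},0),$$
*except that the last summand is omitted if $s_\alpha$ has a representative in $K$.*

## 3. One simple reflection

Let $\alpha$ be a simple root with $\tau\alpha<0$, and put $s=s_\alpha$. Define
$$(\tau',g)=\begin{cases}(s\tau s,\ \dot s)&\text{if $\alpha$ is complex},\\[2pt] \big(s\tau,\ \exp\tfrac\pi4(X_\alpha-X_{-\alpha})\big)&\text{if $\alpha$ is real}.\end{cases}$$
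In the complex case $s\tau\alpha<0$, so $\ell(\tau')=\ell(\tau)-2$. In the real case $\ell(\tau')=\ell(\tau)-1$. In both cases $\tau'\alpha>0$.

The first lemma is a standard Tits group calculation; compare [AV, §3].

**Lemma 1.**

(a) *We have $g\xi_\tau g^{-1}=\xi_{\tau'}$. In the real case, $\xi_{\tau'}$ acts on $\mathfrak g_{\pm\alpha}$ by $-1$.*

(b) *The root $SL_2$ of $\check G$ attached to $\check\alpha$ contains an element $\check g$ with $\check gy_\tau\check g^{-1}=y_{\tau'}$, which in the complex case represents $s$. In the real case, $y_\tau$ acts on $\check{\mathfrak g}_{\pm\check\alpha}$ by $-1$.*

*Proof.* Write $\tau'=w'\delta$ and $t=\exp(\pi i\check\rho)$. The element $t$ negates $X_{\pm\alpha}$, so it inverts $\dot s$. In the complex case $w=sw's_{\delta\alpha}$ with lengths adding. Therefore
$$\xi_\tau=t\,\dot s\,\dot w'\,\delta\,\dot s=\dot s^{-1}\xi_{\tau'}\dot s.$$
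In the real case $w=sw'$ with lengths adding, so $\xi_\tau=\dot s^{-1}\xi_{\tau'}=g^{-2}\xi_{\tau'}$. Since $w'(\delta\alpha)=\alpha$, the element $\dot w'\delta$ fixes $X_{\pm\alpha}$. Thus $\xi_{\tau'}$ negates $X_{\pm\alpha}$ and inverts $g$, and $\xi_\tau=g^{-1}\xi_{\tau'}g$.

Part (b) is part (a) for $\check G$ and the involution $-\tau'$, with the conjugating element inverted. ∎

In the real case, the following consequence of $\tau'=\tau s$ and $\tau\check\alpha=-\check\alpha$ will be used repeatedly:
$$Y_\tau=\{\beta\in Y_{\tau'}:\langle\beta,\check\alpha\rangle=0\}. \tag{4}$$
In the complex case $sY_\tau=Y_{\tau'}$. So $s$ maps $Y_\tau$ into $Y_{\tau'}$ in both cases.

**Lemma 2.** *Let $(\tau,\kappa)$ be a dominant pair with $\langle\lambda,\check\alpha\rangle=0$. In the real case assume also that $\langle\kappa,\check\alpha\rangle=0$. Then $(\tau',s\kappa)$ is a dominant pair with the same $\lambda$. Put $\psi=\phi(\tau,\kappa,0)$ and $\psi'=\phi(\tau',s\kappa,0)$.*

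(a) *Conjugation by $\check g$ takes $\psi$ to $\psi'$, and takes $e_\psi(\beta)$ to $e_{\psi'}(s\beta)$ for all $\beta\in Y_\tau$.*

(b) *For every $x\in\mathcal X_\tau$, with zero summands discarded,*
$$I(x,\kappa,0)\cong\bigoplus_{x'\in\mathcal X_{\tau'}:\ \epsilon_{x'}\circ s=\epsilon_x}I(x',s\kappa,0).$$

*Proof.* In both cases $\frac12(1+\tau')s\kappa=s\lambda=\lambda$.

(a) The maps $\operatorname{Ad}\check g$ and $s$ agree on $\lambda$, on $\kappa$ and on $Y_\tau$. In the complex case this is because $\check g$ represents $s$. In the real case these vectors are orthogonal to $\check\alpha$, so both maps fix them. Both claims now follow from (1) and Lemma 1(b), since conjugation commutes with the exponential map.

(b) Write $x=[\xi]$ with $\xi=h\xi_\tau$. In the real case $Y_\tau$ is trivial on $\check\alpha(\mathbb C^\times)$, so we may assume $\alpha(h)=1$. Then in both cases
$$\xi':=g\xi g^{-1}=s(h)\,\xi_{\tau'},$$
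so $[\xi']$ is one of the indices in the sum. We use primes for the objects attached to $\xi'$ and $s\kappa$.

Write $\mathfrak n=\mathfrak g_\alpha\oplus\mathfrak u$, where $\mathfrak u$ is the sum of the other positive root spaces. Then $g$ normalizes $\mathfrak u$. We have $\tau\alpha<0<\tau'\alpha$, and in the real case $\theta'X_\alpha=-X_\alpha$ by Lemma 1(a). Hence
$$\mathfrak n\cap\mathfrak p=\mathfrak u\cap\mathfrak p,\qquad \mathfrak n\cap\mathfrak p'=\operatorname{Ad}(g)(\mathfrak u\cap\mathfrak p)\oplus\mathbb C(X_\alpha-\theta'X_\alpha).$$
The last summand has weight $\alpha$, and $s\kappa-\rho+\alpha=s(\kappa-\rho)$. So (3) gives
$$\Gamma'(gtg^{-1})=\Gamma(t), \tag{5}$$
for all $t\in H^\tau$ in the complex case, and for all $t\in H^\tau\cap\ker\alpha=H^{\tau'}\cap\ker\alpha$ in the real case.

*Complex case.* By (5), conjugation by $g$ takes $(H,\Psi,\Gamma)$ to $(H,\Psi',\Gamma')$. Since $sY_\tau=Y_{\tau'}$, the class $[\xi']$ is the only index. This proves (b).

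*Real case.* By (4) and (5), conjugation by $g$ takes $(H,\Psi,\Gamma)$ to a datum as on the left side of (HS) for $(H,\Psi',\Gamma')$. We check that the right side of (HS) is the sum in (b).

An index $x'$ acts on $\mathfrak g_\alpha$ by $-\epsilon_{x'}(\alpha)=\pm1$. If $\epsilon_{x'}(\alpha)=-1$, then $\alpha$ is compact and the summand is zero. Otherwise $\epsilon_{x'}$ agrees with $\epsilon_{[\xi']}$ on
$$Y_\tau+\mathbb Z\alpha=\{\beta\in Y_{\tau'}:\langle\beta,\check\alpha\rangle\text{ is even}\}.$$
So the remaining indices are $[\xi']$ and $[\check\alpha(-1)\xi']=[\dot s\xi'\dot s^{-1}]$. They coincide exactly when $s$ has a representative in $K'$.

The first index gives the first term of (HS). For the second, conjugate back by $\dot s^{-1}$. This amounts to using $\xi'$ in (3) with $\rho-\alpha$ in place of $\rho$, and $\mathfrak g_{-\alpha}\oplus\mathfrak u$ in place of $\mathfrak n$. The resulting datum is $(H,s\Psi',\Gamma'\alpha^{-1})$, which gives the second term. ∎

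## 4. Proof of the theorem

**Proposition 3.** *Let $(\tau,\kappa)$ be any dominant pair, and let $\psi=\phi(\tau,\kappa,0)$, standard or not. For every $x\in\mathcal X_\tau$,*
$$I(x,\kappa,0)\cong\bigoplus_{\eta\in\widehat{S_\psi}:\ \eta\circ e_\psi=\epsilon_x}\pi(\psi,\eta).$$

*Proof.* We use induction on $\ell(\tau)$. Let $\Pi_0$ be the set of simple roots orthogonal to $\lambda$. Call $\alpha\in\Pi_0$ a *descent* if it is complex with $\tau\alpha<0$, or real with $\langle\kappa,\check\alpha\rangle$ even.

*Suppose there is no descent.* We show that $\psi$ is standard. Since $\lambda$ is dominant and $\tau$-fixed, the roots orthogonal to $\lambda$ form a $\tau$-stable system with basis $\Pi_0$. This system contains all real roots.

Let $f$ be the linear form on its span that equals $0$ on the real members of $\Pi_0$ and $1$ on the others. As there is no complex descent, $f(\tau\alpha)\ge0$ for all $\alpha\in\Pi_0$. A positive real root $\beta$ therefore satisfies
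$$0\le f(\beta)=-f(\tau\beta)\le0.$$
So $\beta$ is a sum of simple real roots.

For a simple real root $\alpha$, formula (1) and Lemma 1(b) show that $\psi(j)$ acts on $\check{\mathfrak g}_{\pm\check\alpha}$ by $-(-1)^{\langle\kappa,\check\alpha\rangle}=1$. These root spaces generate a Lie algebra containing $\check{\mathfrak g}_{\check\beta}$ for every real root $\beta$. Hence $\psi$ is standard.

The formula is now (L), since a unitary module of finite length equals its cosocle.

*Suppose $\alpha$ is a descent.* If $\alpha$ is real, we first arrange that $\langle\kappa,\check\alpha\rangle=0$. Write $\langle\kappa,\check\alpha\rangle=2n$. The elements $\kappa-\rho$ and $\alpha$ of $X^*$ pair with $\check\alpha$ to $2n-1$ and $2$, so some $\gamma\in X^*$ pairs with it to $n$. Replace $\kappa$ by $\kappa-(1-\tau)\gamma$. This leaves $\lambda$ and (3) unchanged. It conjugates $\psi$ by $\exp(\pi i\gamma)\in\check H$, and this conjugation fixes every $\exp(\pi i\beta)$. So neither side of the formula changes.

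Lemma 2 now applies. By part (b) and the induction hypothesis,
$$I(x,\kappa,0)\cong\bigoplus_{\epsilon_{x'}\circ s=\epsilon_x}\ \ \bigoplus_{\eta'\circ e_{\psi'}=\epsilon_{x'}}\pi(\psi',\eta')=\bigoplus_{\eta'\circ e_{\psi'}\circ s=\epsilon_x}\pi(\psi',\eta').$$
The last equality holds because each $\eta'$ determines exactly one $x'$, by (2).

Let $\eta$ be the character of $S_\psi$ that corresponds to $\eta'$ under conjugation by $\check g$. By Lemma 2(a) we have $\eta'\circ e_{\psi'}\circ s=\eta\circ e_\psi$, and by (L) we have $\pi(\psi',\eta')=\pi(\psi,\eta)$. This is the required formula. ∎

*Proof of the Theorem.* After conjugation we may assume that $\phi=\phi(\tau,\kappa,\nu)$ is standard. Put $x=x(\phi,\chi)$. We have $\phi_c=\phi(\tau,\kappa,0)$ and $e_{\phi_c}=\iota\circ e_\phi$. By the injectivity in (L),
$$\eta\circ e_{\phi_c}=\epsilon_x\iff x(\phi,\eta\circ\iota)=x(\phi,\chi)\iff\eta\circ\iota=\chi.$$
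So Proposition 3 gives
$$I(x,\kappa,0)\cong\bigoplus_{\eta\circ\iota=\chi}\pi(\phi_c,\eta).$$
The left side has the same restriction to $K$ as $I(x,\kappa,\nu)=I(\phi,\chi)$. This proves the restriction formula. Applying (V) at $\nu$ and at $0$ gives
$$\operatorname{LKT}(\pi(\phi,\chi))=\operatorname{LKT}(I(x,\kappa,\nu))=\operatorname{LKT}(I(x,\kappa,0))=\{\mu(\phi_c,\eta):\eta\circ\iota=\chi\}.$$
This set is nonempty, so every character of $S_\phi$ factors through $\iota$. Characters separate the points of $S_\phi$, so $\iota$ is injective. ∎
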